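\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{Uniform Annihilators of Local Cohomology\\ and the Local-global Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rings are commutative with identity. They are noetherian, apart from some auxiliary rings in the proof of Theorem 4.5, and $M$ always denotes a finitely generated module. Our references for standard facts are [Ma] and [BS]. We abbreviate Cohen-Macaulay to $CM$, and for a prime ideal $q$ of $R$ we write $H^i(M_q)$ for $H^i_{qR_q}(M_q)$.

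For a local ring $(S,\fn)$ put $\fa(S)=\bigcap_{i<\dim S}\Ann_S H^i_\fn(S)$. For any ring $R$, let $U(R)$ be the ideal of elements whose image lies in $\fa(R_m)$ for every maximal ideal $m$. Following Zhou [Zh1], an element of $U(R)$ outside all minimal primes is called a \emph{uniform local cohomological annihilator} of $R$. It is \emph{strong} if its image lies in $\fa(R_q)$ for every prime $q$. Such elements are an ingredient of the uniform Artin-Rees and Brian\c con-Skoda theorems [Hu], [MMRS].

The main theorem of [Zh1] says that a ring of finite dimension has a uniform local cohomological annihilator exactly when it is locally equidimensional and its quotients by minimal primes have one. The same paper proves existence for locally equidimensional excellent rings of dimension at most $5$. This bound was removed by Zhou [Zh2] and by Kawasaki [Ka1], [Ka2]. Kawasaki allows infinite dimension and assumes the following three conditions.
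\begin{enumerate}
\item[(C1)] $R$ is universally catenary.
\item[(C2)] The formal fibres of all local rings of $R$ are $CM$.
\item[(C3)] For every prime $P$ there is $f\notin P$ such that $(R/P)_f$ is $CM$.
\end{enumerate}
Rings satisfying all three are called \emph{$CM$-excellent} [Ce]. They include excellent rings and homomorphic images of $CM$ rings. We call a ring \emph{$CM$-open} if it satisfies (C3).

The same uniformity problem arises for an arbitrary support ideal. For ideals $I,J$ of $R$ let
\begin{align*}
f_I^J(M)&=\inf\{i\mid \text{no power of $J$ kills } H^i_I(M)\},\\
\lambda_I^J(M)&=\inf\{\depth M_p+\hgt((I+p)/p)\mid p\in\Spec R,\ J\not\subseteq p\},
\end{align*}
where the zero module has infinite depth and the unit ideal has infinite height. The \emph{Annihilator Theorem} is the assertion $f_I^J(M)=\lambda_I^J(M)$. The \emph{Local-global Principle} is the assertion $f_I^J(M)=\inf_q f_{IR_q}^{JR_q}(M_q)$. Faltings proved the first for rings with a dualizing complex and for quotients of regular rings [Fa1], and the second for $J=I$ [Fa2]. The Local-global Principle for general $J$ was taken up by Raghavan [Ra2]. Brodmann, Rotthaus and Sharp [BRS] established it in cohomological degrees at most $2$, and in all degrees when $\dim R\le 4$. Both assertions hold over quotients of Gorenstein rings [KS] and, more generally, over $CM$-excellent rings [Ka2]. As far as we know, the Local-global Principle for an arbitrary ring has remained open.

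Our first main result settles it. Thus on a closed set, and below a fixed cohomological degree, annihilators that exist at each point can always be chosen uniformly.

\medskip
\noindent{\bf Theorem 3.5.}\ {\it Let $R$ be any noetherian ring and $I$ an ideal. There are finitely many primes $P_1,\dots,P_s\supseteq I$ such that $\prod_a\Ann_R H^i(M_{P_a})$ kills $H^i_I(M)$ for every $i$. Consequently the Local-global Principle holds over every noetherian ring.}
\medskip

The tool behind this is a generic freeness theorem (Theorem 3.2): for any prime $P$ of any noetherian ring, the modules $H^i_P(M)$ become filtered by projective $R/P$-modules after one element outside $P$ is inverted. Results of this type are due to Hochster and Roberts [HR] in the graded case (see also [CCS]), and to Smith [Sm] in the presence of a coefficient ring. The closest one is that of Hochster and Yao [HY], who obtain such filtrations from a generic duality theorem when $R_P$ is $CM$ with a canonical module. We need no hypothesis on $R$, because we use duality only on the associated graded ring and return to $R$ by a spectral sequence.

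We then determine how far the main theorem of [Zh1] extends.

\medskip
\noindent{\bf Theorems 4.1 and 4.5.}\ {\it Suppose that $\dim R_m-\depth R_m$ is bounded as $m$ ranges over the maximal ideals. Then $R$ has a uniform local cohomological annihilator if and only if $R$ is locally equidimensional and $R/P$ has one for every minimal prime $P$. Without the boundedness assumption the ``if'' part remains true, and the ``only if'' part is false.}
\medskip

For a large class of rings we also give a necessary and sufficient condition for existence.

\medskip
\noindent{\bf Theorem 4.3.}\ {\it Suppose that $R$ modulo its Jacobson radical is $CM$-open. Then $R$ has a uniform local cohomological annihilator if and only if $R$ is locally equidimensional and universally catenary, and the formal fibres of each $R_m$, $m$ maximal, over its minimal primes are $CM$.}
\medskip

In section 5 we return to $CM$-excellent rings. Kawasaki's results determine the radical of $U(R)$ [Ka2, Theorem 2.4]. We determine the ideal itself.

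\medskip
\noindent{\bf Theorem 5.1.}\ {\it If $R$ is locally equidimensional and $CM$-excellent, of any dimension, then $U(R)R_q=\fa(R_q)$ for every prime $q$.}
\medskip

Finally, the method separates the roles of Kawasaki's conditions. The Annihilator Theorem as stated above needs only (C1) and (C2) (Corollary 3.6). An exponent independent of $I$ and $J$, as in [Ra1] and [Ka2, Corollary 3.2], needs only (C3) (Theorem 5.2). Our proofs do not use the existence theorems of [Zh2], [Ka1] or [Ka2].

\section{Basic properties}

This section collects the local facts that we need. The first two lemmas are standard.

\begin{lemma}
Let $(S,\fn)$ be a complete local ring, $N$ a finitely generated $S$-module, $Q$ a prime ideal and $e=\dim S/Q$. Then
$$(\Ann_S H^j_\fn(N))S_Q=\Ann_{S_Q}H^{j-e}(N_Q)$$
for all $j$. In particular, for every integer $r$,
\begin{equation}\label{eq:locus}
V\Bigl(\bigcap_{j<r}\Ann_S H^j_\fn(N)\Bigr)=\{Q\mid \depth N_Q+\dim S/Q<r\}.
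\end{equation}
\end{lemma}

\begin{proof}
Write $S$ as a quotient of a regular local ring $T$ of dimension $n$. By local duality over $T$, and over its localization at the preimage of $Q$, the modules $H^j_\fn(N)$ and $H^{j-e}(N_Q)$ have the same annihilators as $\Ext^{n-j}_T(N,T)$ and $\Ext^{n-j}_T(N,T)_Q$ respectively. The annihilator of a finitely generated module commutes with localization.
\end{proof}

\begin{lemma}
Let $(R,m)\to(S,\fn)$ be a flat local homomorphism such that $S/mS$ is $CM$ of dimension $c$. Then $\Ann_R H^j_m(M)$ kills $H^{j+c}_\fn(M\otimes S)$ for all $j\in\mathbb Z$. If $c=0$, then $H^j_\fn(M\otimes S)$ and $H^j_m(M)$ have the same annihilator in $R$, and so $\fa(S)\cap R=\fa(R)$.
\end{lemma}

\begin{proof}
The module $H^j_{mS}(M\otimes S)=H^j_m(M)\otimes S$ is a directed union of modules having finite filtrations with factors $S/mS$. So its local cohomology with support in $\fn$ is concentrated in degree $c$. The spectral sequence of composed functors gives $H^{j+c}_\fn(M\otimes S)\cong H^c_\fn(H^j_m(M)\otimes S)$. For $c=0$ the right side is $H^j_m(M)\otimes S$, and we use faithful flatness.
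\end{proof}

We shall use Ratliff's theorem [Ma, Theorems 31.6 and 31.7]: the completion of a local ring is equidimensional if and only if the ring is equidimensional and universally catenary, and this property passes to localizations. The next criterion is essentially known; compare [Zh1, Theorem 2.1], [DJ] and [Ch].

\begin{proposition}
A local ring $R$ has a uniform local cohomological annihilator if and only if it is equidimensional and universally catenary and its formal fibres over the minimal primes are $CM$.
\end{proposition}

\begin{proof}
Let $d=\dim R$ and $S=\widehat R$. By prime avoidance, an annihilator exists if and only if $\fa(R)=\fa(S)\cap R$ lies in no minimal prime $p$. Equivalently, no prime $Q$ of $S$ lying over a minimal prime $p$ contains $\fa(S)$. Since $R_p$ is artinian, such a $Q$ satisfies $\depth S_Q=\depth(S/pS)_Q$ and $\hgt Q=\hgt(Q/pS)$. By \eqref{eq:locus} the condition becomes
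$$\depth(S/pS)_Q+\dim S/Q\ge d\quad\text{for all such $p$ and $Q$}.$$
The left side is at most $\hgt Q+\dim S/Q\le d$. The minimal primes of $S$ are among these $Q$, and $S$ is catenary. Hence the condition holds exactly when $S$ is equidimensional and all the rings $(S/pS)_Q$ are $CM$. Now apply Ratliff's theorem.
\end{proof}

\begin{proposition}
Let $R$ be a local ring with equidimensional completion, and let $p$ be a prime ideal. Then $\fa(R)R_p\subseteq\fa(R_p)$. Equality holds if the formal fibres of $R$ are $CM$.
\end{proposition}

\begin{proof}
Put $S=\widehat R$. For every prime $Q$ of $S$ we have $\hgt Q+\dim S/Q=\dim S$, so Lemma 2.1 gives $\fa(S)S_Q=\fa(S_Q)$. Take $Q$ minimal over $pS$. Lemma 2.2 gives $\fa(S_Q)\cap R_p=\fa(R_p)$, and the inclusion follows.

Now suppose that the formal fibres are $CM$, and let $r\in R$ have its image in $\fa(R_p)$. Let $Q$ be any prime of $S$ with $p'=Q\cap R\subseteq p$. The inclusion just proved, applied to $R_p$, shows that $r\in\fa(R_{p'})$. Lemma 2.2 for $R_{p'}\to S_Q$ then gives $r\in\fa(S_Q)=\fa(S)S_Q$. Thus $\fa(S):_Sr$ is contained in no prime disjoint from $R\setminus p$, and so it contains some $s\in R\setminus p$. Therefore $sr\in\fa(R)$.
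\end{proof}

Applying the last two propositions to each $R_m$, we see that neither the power nor the dimension hypothesis in [Zh1, Theorem 2.2] is needed.

\begin{corollary}
Every uniform local cohomological annihilator is strong.
\end{corollary}

\section{Generic freeness and the Local-global Principle}

We begin with the graded case, which goes back to [HR]. Let $A$ be a domain with fraction field $K$, and let $G=A[X_1,\dots,X_s]$ have its standard grading. For a graded $G$-module $L$ put $L^\vee=\bigoplus_n\Hom_A(L_{-n},A)$. Call a graded $G$-module $E$ \emph{admissible} if $E\cong L^\vee$ for some finitely generated graded $G$-module $L$ whose homogeneous components are projective over $A$.

In that case $L\cong E^\vee$, and the components of $E$ are finitely generated projective $A$-modules. Moreover $E\otimes_AK$ satisfies the descending chain condition on graded submodules, since it is the graded dual of a noetherian module. Admissibility is preserved when an element of $A$ is inverted.

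\begin{lemma}
{\rm(i)} Let $E'\to E\to E''$ be a complex of admissible modules and homogeneous $G$-linear maps, of any degrees. Its homology becomes admissible after a nonzero element of $A$ is inverted.

{\rm(ii)} If $N$ is a finitely generated graded $G$-module, then all the $H^i_{(X)}(N)$ become admissible after a nonzero element of $A$ is inverted.
\end{lemma}

\begin{proof}
(i) The complex is the dual of a complex $L''\to L\to L'$ of finitely generated graded $G$-modules with projective components. By generic freeness [Ma, Theorem 24.1] we may assume that the cokernels of both maps are $A$-free. Then the images, the kernels and the homology $H$ have projective components, and the complex splits over $A$ in each degree. So the homology of the dual complex is $H^\vee$, which is admissible.

(ii) Let $F_\bullet$ be a resolution of $N$ by finitely generated graded free $G$-modules. We have $H^i_{(X)}(G)=0$ for $i\ne s$, and $H^s_{(X)}(G)$ is a shift of $G^\vee$. Hence $H^i_{(X)}(N)\cong H_{s-i}(H^s_{(X)}(F_\bullet))$. This vanishes unless $0\le i\le s$, and (i) applies.
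\end{proof}

The following theorem is the key to the paper.

\begin{theorem}
Let $P$ be a prime ideal of a noetherian ring $R$. There is $f\in R\setminus P$ such that, for every $i$, the module $H^i_P(M)_f$ is the union of a chain of $R_f$-submodules $0=N_0\subseteq N_1\subseteq\cdots$ whose factors $N_n/N_{n-1}$ are finitely generated projective $(R/P)_f$-modules.
\end{theorem}

\begin{proof}
Let $P=(y_1,\dots,y_s)$ and $A=R/P$, and keep the notation $K$, $G$ above. Put $\mathcal M=\bigoplus_{n\in\mathbb Z}P^nM$, with $P^n=R$ for $n\le0$. This is a graded module over $R[X_1,\dots,X_s,u]$. Here $X_j$ has degree $1$ and acts as $y_j$, while $u$ has degree $-1$ and acts by the inclusions $P^{n}M\subseteq P^{n-1}M$. The element $u$ is regular on $\mathcal M$, and $\mathcal M/u\mathcal M=\mathrm{gr}_P(M)$ is a finitely generated graded $G$-module. Set
$$D^i=H^i_{(X)}(\mathcal M),\qquad E^i=H^i_{(X)}(\mathrm{gr}_P(M)).$$
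There is a long exact sequence of homogeneous $R[X,u]$-linear maps
$$\cdots\to D^i\xrightarrow{\,u\,}D^i\xrightarrow{\,\beta\,}E^i\xrightarrow{\,\partial\,}D^{i+1}\xrightarrow{\,u\,}\cdots .$$

We record two facts about $D^i$. First, $\mathcal M_u=M[u,u^{-1}]$ with $X_j$ acting as $y_ju^{-1}$. Hence
\begin{equation}\label{eq:limit}
(D^i)_u\cong H^i_P(M)[u,u^{-1}].
\end{equation}
Second, $\mathcal M_{\ge0}$ is finitely generated over $R[X]$, so its local cohomology with support in $(X)$ vanishes in large degrees [BS, 15.1.5]. The quotient $\mathcal M/\mathcal M_{\ge0}$ is $(X)$-torsion and lives in negative degrees. Therefore
\begin{equation}\label{eq:high}
D^i_n=0\quad\text{for } n\gg0 .
\end{equation}

Consider the spectral sequence of this exact couple. For $r\ge0$ put
$$Z^i_r=\partial^{-1}(u^rD^{i+1}),\qquad B^i_r=\beta(0:_{D^i}u^r),\qquad E^i_r=Z^i_r/B^i_r .$$
These are graded $G$-modules, and $E^i_0=E^i$. The differential $d_r\colon E^i_r\to E^{i+1}_r$ sends the class of $e$ to the class of $\beta(a)$, where $\partial e=u^ra$. It is homogeneous and $G$-linear. Its kernel is $Z^i_{r+1}/B^i_r$ and its image is $B^{i+1}_{r+1}/B^{i+1}_r$. All these objects commute with inverting an element of $R\setminus P$.

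By Lemma 3.1 (ii), each $E^i\otimes_AK$ satisfies the descending chain condition on graded submodules. Only finitely many $E^i$ are nonzero. So there is $t$ such that
\begin{equation}\label{eq:stable}
Z^i_r\otimes_AK=Z^i_t\otimes_AK\quad\text{for all $r\ge t$ and all $i$}.
\end{equation}
Apply Lemma 3.1 (ii) once and Lemma 3.1 (i) finitely many times. After replacing $R$ by $R_f$ for some $f\notin P$, we may assume that every $E^i_t$ is admissible. This does not affect \eqref{eq:stable}.

We claim that no further localization is needed. By \eqref{eq:stable}, the image $Z^i_t/Z^i_{t+1}$ of $d_t$ is a torsion $A$-module. It lies in the torsion-free module $E^{i+1}_t$, so $d_t=0$ for every $i$. Thus $Z^i_{t+1}=Z^i_t$ and $B^i_{t+1}=B^i_t$, and the argument repeats with $t+1$ in place of $t$. Hence $Z^i_r=Z^i_t$ and $B^i_r=B^i_t$ for all $r\ge t$.

By \eqref{eq:high} we have $\bigcap_ru^rD^{i+1}=0$, and so $Z^i_t=\ker\partial=\beta(D^i)$. Also $B^i_t=\beta(\Gamma^i)$, where $\Gamma^i$ is the $u$-power torsion submodule of $D^i$. Consequently
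$$E^i_t\cong D^i/(uD^i+\Gamma^i).$$
Let $W_n\subseteq H^i_P(M)$ be the image of $D^i_n$ under the map $a\mapsto u^na$ into the degree zero part of \eqref{eq:limit}. Then $W_{n+1}\subseteq W_n$, the union of the $W_n$ is $H^i_P(M)$, and $W_n=0$ for $n\gg0$. Moreover $W_n/W_{n+1}\cong(E^i_t)_n$, which is finitely generated and projective over $A$. Reindexing the $W_n$ gives the required chain.
\end{proof}

The conclusion persists when $f$ is replaced by a multiple outside $P$. We now read off the local cohomology at the points of $V(P)\cap D(f)$. Part (ii) below is a familiar generic depth formula, which we obtain along the way.

\begin{corollary}
Let $P$ and $f$ be as in Theorem 3.2, and let $q\in V(P)\cap D(f)$.

{\rm(i)} $\Ann_RH^b_P(M)_f=\Ann_RH^b(M_P)$ for all $b$.

{\rm(ii)} $\depth M_q=\depth M_P+\depth(R/P)_q$.

{\rm(iii)} If $(R/P)_q$ is $CM$ of dimension $c$, then $\Ann_RH^{b+c}(M_q)=\Ann_RH^b(M_P)$ for all $b\in\mathbb Z$.
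\end{corollary}

\begin{proof}
Elements of $R\setminus P$ act injectively on the factors of the chain, and hence on $H^b_P(M)_f$. So this module, and also $N^b=H^b_P(M)_q$, embeds in its localization $H^b(M_P)$. All three modules therefore have the same annihilator in $R$. This proves (i).

Let $\delta=\depth(R/P)_q$. The module $N^b$ is the union of a chain $(N_n)$ whose factors are finite free $(R/P)_q$-modules. Local cohomology commutes with direct limits, so $H^a_q(N^b/N_n)=0$ for all $a<\delta$ and all $n\ge 0$. It follows that $H^\delta_q(N_n)\to H^\delta_q(N^b)$ is injective. Taking the first nonzero $N_n$, we see that $H^\delta_q(N^b)\neq0$ whenever $N^b\ne0$. Now (ii) follows from the corner of the spectral sequence
$$H^a_q(N^b)\Longrightarrow H^{a+b}(M_q).$$

In case (iii) the spectral sequence is concentrated in $a=c$, so $H^{b+c}(M_q)\cong H^c_q(N^b)$. This module is killed by $\Ann_RN^b$. Conversely, suppose that $r\in R$ kills it. Then $r$ kills each $H^c_q(N_n)$. A nonzero $N_n$ is a $CM$ module of dimension $c$ over $R_q$. If $z_1,\dots,z_c$ is a system of parameters for it, then $N_n/(z_1^k,\dots,z_c^k)N_n$ embeds in $H^c_q(N_n)$ for every $k$. Krull's intersection theorem gives $rN_n=0$. Hence $rN^b=0$.
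\end{proof}

\begin{lemma}
Let $I$ be an ideal, and suppose that an element $g_P\notin P$ is given for every prime $P\supseteq I$. There are primes $P_1,\dots,P_s\supseteq I$ and multiples $f_a\notin P_a$ of $g_{P_a}$ with the following properties, where $I_a=I+(f_1,\dots,f_a)$.

{\rm(i)} $I_s=R$, and the sets $V(P_a)\cap D(f_a)$ form a partition of $V(I)$.

{\rm(ii)} For every ideal $\fb$ and all $i$ and $a$ there is an exact sequence
$$H^i_{\fb+I_a}(M)\to H^i_{\fb+I_{a-1}}(M)\to H^i_{\fb+P_a}(M)_{f_a}.$$
\end{lemma}

\begin{proof}
If $I_{a-1}\ne R$, let $P_a$ be a minimal prime of $I_{a-1}$. Let $f_a$ be the product of $g_{P_a}$ and an element outside $P_a$ that lies in all the other minimal primes of $I_{a-1}$. Then $V(I_{a-1})\cap D(f_a)=V(P_a)\cap D(f_a)$. The ideals $I_a$ increase strictly, so the process stops, and (i) holds. The sequence in (ii) is the usual one for adjoining the element $f_a$ to the support ideal [BS, 8.1.2].
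\end{proof}

We call this partition a \emph{stratification} of $V(I)$. It is \emph{adapted} to $M$ if each $g_P$ satisfies the conclusion of Theorem 3.2 for $M$. By taking products of the elements $g_P$, we can adapt it to finitely many modules at once.

\begin{theorem}
Let $R$ be a noetherian ring and $I$ an ideal.

{\rm(i)} There are primes $P_1,\dots,P_s\supseteq I$ such that $\prod_{a}\Ann_RH^i(M_{P_a})$ kills $H^i_I(M)$ for every $i$.

{\rm(ii)} For an ideal $J$ and a positive integer $r$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] a power of $J$ kills $H^i_I(M)$ for all $i<r$;
\item[\rm(b)] for each prime $q$, a power of $J$ kills $H^i_I(M)_q$ for all $i<r$;
\item[\rm(c)] for each prime $q\supseteq I$, a power of $J$ kills $H^i(M_q)$ for all $i<r$;
\item[\rm(d)] a single power of $J$ kills $H^i(M_q)$ for all $q\supseteq I$ and all $i<r$.
\end{enumerate}
In particular, the Local-global Principle holds over $R$.
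\end{theorem}

\begin{proof}
(i) Take a stratification of $V(I)$ adapted to $M$. By Corollary 3.3 (i), the ideal $\Ann_RH^i(M_{P_a})$ kills $H^i_{P_a}(M)_{f_a}$. Use Lemma 3.4 (ii) with $\fb=0$ and descending induction on $a$, starting from $H^i_{I_s}(M)=0$.

(ii) The implications (a) $\Rightarrow$ (b) and (d) $\Rightarrow$ (c) are clear. For $q\supseteq I$ there is a spectral sequence $H^a_q(H^b_I(M)_q)\Rightarrow H^{a+b}(M_q)$. So if $J^n$ kills $H^b_I(M)_q$ for $b<r$, then $J^{nr}$ kills $H^i(M_q)$ for $i<r$. This gives (a) $\Rightarrow$ (d) and (b) $\Rightarrow$ (c). Finally, (c) $\Rightarrow$ (a) follows from (i).
\end{proof}

As a consequence, $f_I^J(M)$ can be computed from depths over any noetherian ring. The link between the Local-global Principle and the Annihilator Theorem used in the second assertion below was observed in [BRS].

\begin{corollary}
For any ideals $I,J$ of a noetherian ring $R$,
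$$f_I^J(M)=\inf\bigl\{\depth(M\otimes\widehat{R_q})_Q+\dim\widehat{R_q}/Q\bigr\},$$
where $q$ ranges over $V(I)$ and $Q$ over the primes of $\widehat{R_q}$ not containing $J\widehat{R_q}$. If $R$ satisfies {\rm(C1)} and {\rm(C2)}, then $f_I^J(M)=\lambda_I^J(M)$.
\end{corollary}

\begin{proof}
The formula follows from (a) $\Leftrightarrow$ (c) in Theorem 3.5, Lemma 2.2 and \eqref{eq:locus}.

Assume (C1) and (C2). Put $S=\widehat{R_q}$ and let $Q$ lie over $p$. As $Q$ varies, $p$ runs through all primes contained in $q$ and not containing $J$. By [Ma, Theorem 23.3] and (C2),
$$\depth(M\otimes S)_Q=\depth M_p+\hgt(Q/pS).$$
By (C1) the ring $S/pS$ is equidimensional, so $\hgt(Q/pS)+\dim S/Q=\hgt(q/p)$. The term belonging to $(q,Q)$ is therefore $\depth M_p+\hgt(q/p)$. The infimum of these terms is $\lambda_I^J(M)$.
\end{proof}

\section{Equivalent conditions}

We first extend [Zh1, Theorem 3.2]. The two filtration arguments below are those of [Zh1, Lemma 3.1]. The new point is that the number of steps in the induction can be bounded without a bound on the dimension.

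\begin{theorem}
Consider the following conditions on a noetherian ring $R$.

{\rm(i)} $R$ has a uniform local cohomological annihilator.

{\rm(ii)} $R$ is locally equidimensional, and $R/P$ has a uniform local cohomological annihilator for every minimal prime $P$.

\noindent Then {\rm(ii)} implies {\rm(i)}. If $\dim R_m-\depth R_m$ is bounded as $m$ ranges over the maximal ideals, then {\rm(i)} implies {\rm(ii)}.
\end{theorem}

\begin{proof}
Let $P$ be a minimal prime, $A=R/P$, and $t$ the length of $R_P$. The prime $P$ is associated to $R/\fb$ for every ideal $\fb\subseteq P$. So there are ideals $0=\fb_0\subset\dots\subset\fb_t$ with $\fb_j/\fb_{j-1}\cong A$ and $\fb_t\not\subseteq P$. Choose $y\in\fb_t\setminus P$. In both cases $R$ is locally equidimensional, by Proposition 2.3 in case (i). Hence $\dim A_m=\hgt m$ for every maximal ideal $m\supseteq P$.

(ii) $\Rightarrow$ (i). Let $x\notin P$ represent a uniform local cohomological annihilator of $A$. Then $x$ kills $H^i_m(A)$ for every maximal ideal $m$ of $R$ and $i<\hgt m$. The filtration shows that $x^ty\in U(R)$. So $U(R)$ lies in no minimal prime, and prime avoidance gives (i).

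(i) $\Rightarrow$ (ii). Take a stratification of $V(P)$ adapted to both $R$ and $A$. By Corollary 3.3 (ii), the difference $\depth R_q-\depth A_q$ is constant on each stratum. It is therefore bounded on $V(P)$. So there is an integer $b$ with $\dim A_m-\depth A_m\le b$ for all maximal ideals $m\supseteq P$.

Let $x$ be a uniform local cohomological annihilator of $R$, and fix such an $m$. Suppose that $i<\hgt m$ and that $z$ kills $H^{i-1}_m(A)$. The module $R/\fb_1$ has a filtration with $t-1$ factors $A$ and one factor $R/\fb_t$. Hence $yz^{t-1}$ kills $H^{i-1}_m(R/\fb_1)$. The exact sequence
$$H^{i-1}_m(R/\fb_1)\to H^i_m(A)\to H^i_m(R)$$
shows that $xyz^{t-1}$ kills $H^i_m(A)$. We start at $i=\depth A_m$ with $z=1$, and at most $b$ steps are needed. Define the nondecreasing sequence $e_0=0$, $e_{l+1}=1+(t-1)e_l$. Then $(xy)^{e_b}$ kills $H^i_m(A)$ for all $i<\hgt m$. This element is independent of $m$ and does not lie in $P$.
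\end{proof}

The hypothesis (C3) leads to a much stronger form of uniformity.

\begin{proposition}
If $R/I$ is $CM$-open, then only finitely many ideals occur among the $\Ann_RH^j(M_q)$ with $q\in V(I)$ and $j\in\mathbb Z$.
\end{proposition}

\begin{proof}
Take a stratification of $V(I)$ adapted to $M$ in which every $(R/P_a)_{f_a}$ is $CM$. By Corollary 3.3 (iii), each ideal in question is one of the finitely many ideals $\Ann_RH^b(M_{P_a})$.
\end{proof}

For a maximal ideal $m$, let $\fa_m$ be the contraction of $\fa(R_m)$ to $R$. Thus $U(R)=\bigcap_m\fa_m$. Let $\mathfrak j$ be the Jacobson radical of $R$. If $R/\mathfrak j$ is $CM$-open, then Proposition 4.2 shows that there are only finitely many distinct ideals $\fa_m$.

\begin{theorem}
Suppose that $R/\mathfrak j$ is $CM$-open. The following are equivalent.

{\rm(i)} $R$ has a uniform local cohomological annihilator.

{\rm(ii)} $R_m$ has a uniform local cohomological annihilator for every maximal ideal $m$.

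{\rm(iii)} $R$ is locally equidimensional and universally catenary, and for every maximal ideal $m$ the formal fibres of $R_m$ over its minimal primes are $CM$.

{\rm(iv)} $R$ is locally equidimensional, and $R/P$ has a uniform local cohomological annihilator for every minimal prime $P$.
\end{theorem}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is clear, and (ii) $\Leftrightarrow$ (iii) is Proposition 2.3.

Assume (ii). Let $P$ be a minimal prime and $m$ a maximal ideal. If $P\subseteq m$, then $\fa_m\not\subseteq P$ by hypothesis. If $P\not\subseteq m$, then the kernel of $R\to R_m$ is contained in $\fa_m$ but not in $P$. Since $U(R)$ is the intersection of finitely many $\fa_m$, it lies in no minimal prime. This proves (i).

The hypothesis of the theorem and condition (iii) both pass to $R/P$ for $P$ minimal. So (iii) implies (iv), by what we have already proved. Finally, (iv) $\Rightarrow$ (i) is part of Theorem 4.1.
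\end{proof}

The rest of this section shows that the hypotheses of Theorems 4.1 and 4.3 cannot be dropped. Let $k$ be a field, and put
$$V=k[x]_{(x)},\qquad \Lambda=V[\eps]/(\eps^2),\qquad \fl=(x,\eps)\Lambda .$$
A bar denotes reduction modulo $\eps$. We first construct first order thickenings whose low local cohomology is killed by $x^2$, although that of the reduced ring requires a large power of $x$.

\begin{lemma}
For every $n\ge1$ there are a polynomial ring $C$ over $\Lambda$, a finitely generated flat $\Lambda$-subalgebra $B\subseteq C$, and a maximal ideal $\fn\supseteq\fl B$ of $B$ of height $2n+1$ with $B/\fn=k$, such that:

{\rm(i)} $\bar B\to\bar C$ and $B/\fl B\to C/\fl C$ are injective;

{\rm(ii)} $x^2H^i_\fn(B)=0$ and $x^nH^i_\fn(\bar B)=0$ for $i\le2n$;

{\rm(iii)} $x^{n-1}H^{n+1}_\fn(\bar B)\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a complex.} Put $e_i=\min(i,2n-i)$. Let $L$ be the free graded $\Lambda$-module on elements $a_i$ of degree $i-1$ and $b_i$ of degree $i$, for $1\le i\le2n-1$. With $a_{2n}=b_{2n}=0$, define
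\begin{align*}
da_i&=x^{e_i}b_i-\eps a_{i+1},& db_i&=\eps xb_{i+1}&&(i<n),\\
da_i&=x^{e_i}b_i-\eps xa_{i+1},& db_i&=\eps b_{i+1}&&(i\ge n).
\end{align*}
Then $d^2=0$, and $H^i(\bar L)=V/(x^{e_i})$ for $0\le i\le 2n$. The connecting map $H^i(\bar L)\to H^{i+1}(\bar L)$ of the sequence $0\to\bar L\xrightarrow{\eps}L\to\bar L\to0$ is multiplication by $x$ for $i<n$, and the natural surjection for $i\ge n$. Its kernel and cokernel are always killed by $x$. Hence $x^2H^i(L)=0$ for all $i$.

\emph{Step 2: a module.} Let $T=\Lambda[t_1,\dots,t_{2n}]$. Let $F_\bullet$ be the tensor product over $\Lambda$ of the Koszul complex $K_\bullet(t;T)$ with $\Hom_\Lambda(L,\Lambda)$. For any quotient ring $\Lambda'$ of $\Lambda$, the complex $F_\bullet\otimes_\Lambda\Lambda'$ is quasi-isomorphic to $\Hom_\Lambda(L,\Lambda')$. So it is exact in homological degrees $\ge2n$.

Let $N$ be the cokernel of $F_{2n+1}\to F_{2n}$, and write $T'=T\otimes_\Lambda\Lambda'$ and $N'=N\otimes_\Lambda\Lambda'$. Then $F_{\ge2n}\otimes_\Lambda\Lambda'$ is a free resolution of $N'$ for every $\Lambda'$. In particular $N$ is flat over $\Lambda$. Moreover $N'$ embeds in the free $T'$-module $F_{2n-1}\otimes_\Lambda\Lambda'$. The dual Koszul complex has cohomology only in degree $2n$, so
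\begin{equation}\label{eq:ext}
\Ext^j_{T'}(N',T')\cong H^j(L\otimes_\Lambda\Lambda')\qquad(j\ge1),
\end{equation}
where the $t_i$ act as zero on the right.

\emph{Step 3: a ring.} Let $p=\fl T$. Since $t_1\notin p$, the bounded complex $(F_\bullet)_p$ is split exact. So $N_p$ is free, say of rank $\rho$. Choose $\varphi\colon N\to T^\rho$ with $\varphi_p$ bijective, and choose $g\in T\setminus p$ with $gT^\rho\subseteq\varphi(N)$. By the embeddings of Step 2, elements of $T\setminus p$ are regular on $N$, on $\bar N$ and on $N/\fl N$. Hence $g\varphi$ is injective, and it remains injective modulo $\eps$ and modulo $\fl$.

Put $C=T[z]/(z^{\rho+1}-t_1)=\Lambda[z,t_2,\dots,t_{2n}]$. The basis $1,z,\dots,z^\rho$ identifies $C$ with $T\oplus T^\rho$. Let $B=T\oplus g\varphi(N)$. This is a subring of $C$, because a product of two elements of $g\varphi(N)$ lies in $g^2C\subseteq B$. As a $T$-module $B\cong T\oplus N$. So $B$ is flat and finitely generated as an algebra over $\Lambda$, and (i) holds.

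The ring $C$ has just one prime over $m=(\fl,t_1,\dots,t_{2n})T$, and its residue field is $k$. The same is then true of $B$. Call this prime $\fn$; its height is $2n+1$. Both $T_m$ and $\bar T_m$ are Gorenstein of dimension $2n+1$. For $i\le2n$, local duality and \eqref{eq:ext} show that $H^i_\fn(B)=H^i_m(N)$ is the Matlis dual of $H^{2n+1-i}(L)$. Likewise $H^i_\fn(\bar B)$ is the Matlis dual of $H^{2n+1-i}(\bar L)$. Now (ii) and (iii) follow from Step 1.
\end{proof}

We glue these rings by a variant over $\Lambda$ of Hochster's construction of rings with non-open loci [Ho].

\begin{theorem}
There is a noetherian ring $R$ with a unique minimal prime $P$, satisfying $P^2=0$, such that $R$ has a uniform local cohomological annihilator and $R/P$ has none. Moreover, the localization of $R/P$ at each maximal ideal has a uniform local cohomological annihilator and is essentially of finite type over a discrete valuation ring.
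\end{theorem}

\begin{proof}
Let $B_n,C_n,\fn_n$ be given by Lemma 4.4. Put $\Omega_N=B_1\otimes_\Lambda\dots\otimes_\Lambda B_N$ and $\Omega=\varinjlim\Omega_N$. By Lemma 4.4 (i) and flatness, $\bar\Omega$ embeds in a polynomial ring over $V$, and $\Omega/\fl\Omega$ embeds in a polynomial ring over $k$. Hence $\eps\Omega$ and $\fl\Omega$ are prime, and
\begin{equation}\label{eq:factor}
\text{every nonzero element of $\bar\Omega$ is $x^aw$ with $a\ge0$ and $w\notin x\bar\Omega$.}
\end{equation}
The same holds for the tensor product of any subfamily of the $B_n$.

Let $Q_n=\fn_n\Omega$. Then $\Omega/Q_n=\bigotimes_{j\ne n}B_j/\fl B_j$ is a domain, and the primes $Q_n$ are pairwise incomparable. Also $Q_n\cap\Omega_N=\fl\Omega_N$ for $n>N$. Consequently
\begin{equation}\label{eq:finite}
\text{an element of $\Omega\setminus\fl\Omega$ lies in only finitely many $Q_n$.}
\end{equation}
Let $R$ be the localization of $\Omega$ at the complement of $\bigcup_nQ_n$.

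\smallskip
\noindent\emph{Claim 1. The maximal ideals of $R$ are the $Q_nR$.}

Suppose that an ideal $\fb$ of $\Omega$ lies in $\bigcup_nQ_n$ but in no single $Q_n$. Then $\fb\not\subseteq\fl\Omega$. By \eqref{eq:finite}, some finite subset of $\fb$ is contained in no $Q_n$. This subset lies in some $\Omega_N$. The ideal that it generates in $\Omega_N$ is contained in $Q_1\cup\dots\cup Q_N$, because $Q_n\cap\Omega_N\subseteq Q_1$ for $n>N$. This contradicts prime avoidance.

\smallskip
\noindent\emph{Claim 2. $R_{Q_n}$ is noetherian and flat over $(B_n)_{\fn_n}$, and $\fn_n$ generates its maximal ideal.}

Let $\Lambda_n$ be the localization of $\bigotimes_{j\ne n}B_j$ at the prime generated by $\fl$. By the analogue of \eqref{eq:factor}, $\bar\Lambda_n$ is a discrete valuation ring with uniformizer $x$. The primes of $\Lambda_n$ are thus $(\eps)$ and $(x,\eps)$, and $\Lambda_n$ is noetherian by Cohen's theorem [Ma, Theorem 3.4]. It is flat over $\Lambda$. The ring $R_{Q_n}$ is a localization of $B_n\otimes_\Lambda\Lambda_n$, and the claim follows.

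\smallskip
\noindent\emph{Claim 3. $R$ is noetherian.}

By \eqref{eq:factor}, a prime $p$ of $R$ other than $\eps R$ and $\fl R$ contains some $w\in\Omega\setminus\fl\Omega$. By \eqref{eq:finite} and the first two claims, $R/wR$ has finitely many maximal ideals and its localizations at them are noetherian. So $R/wR$ is noetherian, and $p$ is finitely generated. Cohen's theorem applies again.

\smallskip
The unique minimal prime of $R$ is $P=\eps R$. By Claim 2 and Lemma 2.2, the rings $R_{Q_n}$ and $\bar R_{Q_n}$ have dimension $2n+1$ and inherit properties (ii) and (iii) of Lemma 4.4. Thus $x^2$ is a uniform local cohomological annihilator of $R$. Also $x^n$ is one of $\bar R_{Q_n}$, and this ring is essentially of finite type over $\bar\Lambda_n$.

A nonzero element of $\bar R$ is, up to a unit, of the form $x^aw$ as in \eqref{eq:factor}. For all large $n$ we have $w\notin Q_n$ and $a\le n-1$. For such $n$ the element does not kill $H^{n+1}(\bar R_{Q_n})$. Hence $U(\bar R)=0$.
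\end{proof}

\section{Uniform local cohomological annihilators of $CM$-excellent rings}

The inclusion $U(R)R_m\subseteq\fa(R_m)$ holds by definition. We show that for $CM$-excellent rings nothing is lost in passing from one point to all points at once.

\begin{theorem}
Let $R$ be a locally equidimensional $CM$-excellent ring. Then
$$U(R)R_q=\fa(R_q)$$
for every prime ideal $q$. In particular, $V(U(R))$ is the non-$CM$ locus of $R$, and if $R_x$ is $CM$, then a power of $x$ lies in $U(R)$.
\end{theorem}

\begin{proof}
By Ratliff's theorem and Proposition 2.4,
\begin{equation}\label{eq:loc}
\fa(R_q)R_p=\fa(R_p)\qquad\text{for all primes } p\subseteq q .
\end{equation}
Choose a maximal ideal $m\supseteq q$. Then $U(R)R_q\subseteq\fa_mR_q=\fa(R_q)$.

For the converse, recall from Proposition 4.2 that there are only finitely many distinct $\fa_m$. Hence $U(R)R_q=\bigcap_m\fa_mR_q$. It suffices to show that $\fa(R_q)\subseteq\fa_mR_q$ for every maximal ideal $m$. This inclusion can be tested after localizing at the associated primes $p\subseteq q$ of $R/\fa_m$. Since $\fa_m$ is contracted from $R_m$, each such $p$ is contained in $m$. Applying \eqref{eq:loc} twice, we get $\fa_mR_p=\fa(R_p)=\fa(R_q)R_p$.

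The last assertions follow because $\fa(R_q)=R_q$ exactly when $R_q$ is $CM$.
\end{proof}

We finish with an exponent that is independent of the ideals involved. For $CM$-excellent rings we have $f_I^J(M)=\lambda_I^J(M)$, and the next theorem is then [Ka2, Corollary 3.2]. That result in turn extends [Ra1, Theorem 3.1].

\begin{theorem}
Let $R$ be a $CM$-open ring. There is an integer $k$, depending only on $M$, such that $J^kH^i_I(M)=0$ for all ideals $I,J$ and all $i<f_I^J(M)$.
\end{theorem}

\begin{proof}
Take a stratification of $\Spec R$ adapted to $M$ in which every $A_a=(R/P_a)_{f_a}$ is $CM$. Only finitely many of the modules $N_{a,b}=H^b_{P_a}(M)_{f_a}$ are nonzero. For each of these, choose $k_{a,b}$ such that the $k_{a,b}$-th power of the radical of $\Ann_RN_{a,b}$ kills $N_{a,b}$. Let $k$ be the sum of the $k_{a,b}$.

Let $i<f_I^J(M)$. We use Lemma 3.4 (ii) with $\fb=I$, together with the spectral sequences
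$$H^e_I(N_{a,b})\Longrightarrow H^{e+b}_{I+P_a}(M)_{f_a}.$$
They show that it is enough to prove that $J^{k_{a,b}}$ kills $H^{i-b}_I(N_{a,b})$ whenever this module is nonzero.

In that case the filtration of Theorem 3.2 forces $H^{i-b}_I(A_a)\ne0$. Since $A_a$ is $CM$, the ideal $IA_a$ is proper and has height at most $i-b$. So there is a prime $q\supseteq I+P_a$ with $f_a\notin q$ and $c=\dim(R/P_a)_q\le i-b$. As $b+c\le i<f_I^J(M)$, Theorem 3.5 shows that a power of $J$ kills $H^{b+c}(M_q)$. By Corollary 3.3 this module has the same annihilator in $R$ as $N_{a,b}$. Hence $J^{k_{a,b}}N_{a,b}=0$, and the proof is complete.
\end{proof}

We close with a comment on the limits of these results.

\begin{remark}
Theorem 3.5 needs no hypothesis because the degrees are bounded by a fixed $r$. In the definition of $U(R)$ the bound $\hgt m$ varies with $m$, and then the local cohomology of the strata enters. This is where (C3) is used. The domain $R/P$ of Theorem 4.5 shows that some such condition is needed in Theorem 4.3. Taking $I=Q_n$ and $J=(x)$, we see that the same is true for Theorem 5.2, even when (C1) and (C2) hold. In particular, the existence of a uniform local cohomological annihilator cannot be characterized for all noetherian rings by a condition imposed on each local ring separately, and we do not give a criterion in that generality.

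Corollary 3.6 concerns supports defined by ideals. Kawasaki treats arbitrary subsets that are stable under specialization. Faltings showed that (C1)--(C3) are necessary for that version to hold over all algebras essentially of finite type; see the introduction of [Ka2].
\end{remark}

\end{document}
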